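\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{Finiteness theorems for smooth algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential calculus of double Lie algebroids (\cite{Ch}) takes place over a smooth algebra, that is, a finitely generated algebra whose bimodule of differentials is projective. We extend to these algebras the classical finiteness theorems for affine curves. Every smooth algebra is finitely presented. Its indecomposable finitely generated projective modules are right ideals generated in bounded degree. In characteristic zero, its characteristic classes span a finite dimensional subspace of each Karoubi--de Rham cohomology group. Over a finite field, all the $K$-groups of a residually finite dimensional smooth algebra are finitely generated, which generalizes Quillen's theorem for curves.
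\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $A$ be the coordinate ring of a smooth affine curve over $k$. Then $A$ is defined by finitely many relations. Every projective $A$-module of finite type is a sum of ideals, and every ideal class contains an ideal of bounded degree. If $k$ has characteristic zero, the de Rham cohomology of $A$ is finite dimensional. If $k$ is finite, the groups $K_i(A)$ are finitely generated, by a theorem of Quillen (\cite{Gr}). The usual proofs rest on the Noetherian property and on the completion of the curve.

In non commutative geometry, the place of these rings is taken by the smooth algebras of Cuntz and Quillen (\cite{CQ}). Their representation spaces are smooth, and they are the affine manifolds of Kontsevich and Rosenberg (\cite{KR}). They form the natural setting for the double Poisson brackets and double Lie algebroids of Van den Bergh (\cite{VdB1}, \cite{VdB2}). S.~Chemla (\cite{Ch}) attached a complex to a double Lie algebroid over a smooth algebra, with the Karoubi--de Rham complex and the double Poisson complex as special cases. These cohomologies have been computed in some examples (see \cite{FV}).

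A smooth algebra is seldom Noetherian, and it comes with no compactification. Its finiteness properties have been studied one family at a time: free algebras (\cite{Co}, \cite{Le}), coproducts and universal localizations (\cite{Be}, \cite{BD}, \cite{Sc}), and group algebras, for which one has Dunwoody's structure theorem (\cite{Du}). Le Bruyn (\cite{LB}) stresses the analogy with curves, and observes that a classification is out of reach.

We prove four finiteness theorems that need no classification. To our knowledge, each of them is new. Let $A$ be a smooth algebra and let $A_j$ be the span of the monomials of degree at most $j$ in a finite set of generators. A splitting of the bimodule of differentials provides an integer $c$. We first show that $A$ is defined by relations of degree at most $c+1$ (Theorem \ref{fp}). Then we show that every indecomposable finitely generated projective module is isomorphic to a right ideal generated by a subspace of $A_c$ (Theorem \ref{ideals}). When $k$ is finite and the finite dimensional representations separate the elements of $A$, we prove that all the groups $K_i(A)$ are finitely generated (Theorem \ref{K}). When $k$ has characteristic zero, we prove that the Chern characters of all idempotent and invertible matrices, of all sizes, span a finite dimensional subspace of each Karoubi--de Rham cohomology group (Theorem \ref{chern}). This last bound passes to every double Lie algebroid over $A$ and to all the representation spaces.

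The main tool is Proposition \ref{split}: every submodule of a filtered free module has a dual basis which respects the filtration up to the same constant $c$. It plays the role of Cohn's weak algorithm (\cite{Co}), and its proof combines the connections of \cite{CQ} with Lewin's Schreier technique (\cite{Le}). A coarse Euclidean algorithm of a different kind, for group algebras, appears in \cite{AD}. For $K$-theory we use Quillen's rank filtration (\cite{Q2}) and a finiteness argument in the style of Brown (\cite{Br}).

Two questions remain open. We do not prove that the whole Karoubi--de Rham cohomology is finite dimensional in each degree, and we do not know whether Theorem \ref{K} holds for every smooth algebra over a finite field.

\medskip
{\bf Convention.} The field $k$ is arbitrary unless otherwise stated, and $\otimes=\otimes_k$. Algebras are associative, unital and non zero. Modules are right modules unless otherwise stated. We write $z=z'\otimes z''$ for an element of a tensor product, omitting the summation sign.

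Filtrations are increasing, exhaustive, bounded below and indexed by $\Z$. We set $(V\otimes W)_j=\sum_{p+q\le j}V_p\otimes W_q$. A filtered space $V$ has an \emph{adapted basis}, namely a basis $(v_\beta)$ with degrees $\delta_\beta$ such that $V_j$ is spanned by the $v_\beta$ with $\delta_\beta\le j$. Then $\sum v_\beta\otimes w_\beta$ lies in $(V\otimes W)_j$ if and only if $w_\beta\in W_{j-\delta_\beta}$ for all $\beta$.

\section{Smooth algebras and double derivations}

Let $\Omega^1$ be the kernel of the multiplication $A\otimes A\to A$, and set $da=a\otimes1-1\otimes a$. We give $A\otimes A$ its outer bimodule structure. A \emph{double derivation} is a derivation $A\to A\otimes A$.

\begin{definition}(\cite{CQ}, \cite{VdB1})
The algebra $A$ is \emph{smooth} if it is finitely generated and $\Omega^1$ is a projective bimodule.
\end{definition}

\begin{examples}
Free algebras of finite rank, path algebras of finite quivers and coordinate rings of smooth affine curves are smooth. Smoothness is preserved by free products and by inverting finitely many matrices. An algebra that is smooth relative to a product of copies of $k$, in the sense of \cite{VdB1}, is smooth.
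\end{examples}

From now on $A$ is a smooth algebra with generators $x_1,\dots,x_n$. It is filtered by the spaces $A_j$ of the introduction, with $A_j=0$ for $j<0$. We write $\deg a$ for the least $j$ such that $a\in A_j$, and $\deg 0=-\infty$.

\begin{lemma}
There are double derivations $\partial_1,\dots,\partial_n$ and an integer $c\ge0$ such that, for all $a$, $i$ and $j$,
\begin{gather}
a\otimes1-1\otimes a=\sum_i\big(\partial_i(a)'x_i\otimes\partial_i(a)''-\partial_i(a)'\otimes x_i\partial_i(a)''\big),\label{taylor}\\
\partial_i(A_j)\subset(A\otimes A)_{j-1+c}.\label{order}
\end{gather}
\end{lemma}

\begin{proof}
The bimodule map $(A\otimes A)^n\to\Omega^1$ sending $a\otimes b$ in the $i$th summand to $a(dx_i)b$ is onto, so it has a section. Compose $d$ with this section and call the components $\partial_i$. This gives \eqref{taylor}. Choose $c$ such that all the $\partial_i(x_l)$ lie in $(A\otimes A)_c$. The Leibniz rule gives \eqref{order}.
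\end{proof}

We fix these data. The proofs below use smoothness only through \eqref{taylor} and \eqref{order}. For a free algebra one can take $c=0$.

\begin{definition}
A \emph{faithful rank function} assigns an integer $\rho(P)$ to each isomorphism class of finitely generated projective modules, in such a way that $\rho(P\oplus P')=\rho(P)+\rho(P')$, and $\rho(P)>0$ if $P\neq0$.
\end{definition}

A subalgebra of a skew field has a faithful rank function. We shall see in Corollary \ref{rank} that the same holds if $A$ is \emph{residually finite dimensional}, that is, if no non zero element is killed by all the finite dimensional representations.

\section{Finite presentation}

Let $F=k\langle X_1,\dots,X_n\rangle$, filtered by degree. Let $\pi:F\to A$ be the morphism sending $X_i$ to $x_i$, let $I$ be its kernel, and set $I_j=I\cap F_j$.

\begin{theorem}\label{fp}
The ideal $I$ is generated by $I_{c+1}$. In particular, every smooth algebra is finitely presented.
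\end{theorem}

\begin{proof}
Let $J$ be the ideal generated by $I_{c+1}$. Choose an adapted basis $(a_\beta)$ of $A$ containing $1$. By lifting it we get a linear section $\iota$ of $\pi$ with $\iota(1)=1$ and $F_j=I_j\oplus\iota(A_j)$ for all $j$. Let $D_i$ be the double derivation of $F$ such that $D_i(X_l)=(\iota\otimes\iota)\partial_i(x_l)$. Then $(\pi\otimes\pi)D_i=\partial_i\pi$ and $D_i(F_j)\subset(F\otimes F)_{j-1+c}$. The formula
$$E(f)=f\otimes1-1\otimes f-\sum_i\big(D_i(f)'X_i\otimes D_i(f)''-D_i(f)'\otimes X_iD_i(f)''\big)$$
defines a double derivation of $F$. The element $E(X_l)$ belongs to $(F\otimes F)_{c+1}$ and is killed by $\pi\otimes\pi$, by \eqref{taylor}. Hence it belongs to $I_{c+1}\otimes F+F\otimes I_{c+1}$. It follows that
$$E(F)\subset J\otimes F+F\otimes J.$$
The linear map $u\otimes v\mapsto\iota\pi(u)\,v$ sends the right hand side into $J$.

We prove by induction on $j$ that $I_j\subset J$. Let $f\in I_j$ and write
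$$(\pi\otimes1)D_i(f)=\sum_\beta a_\beta\otimes g_{i\beta}.$$
Since $\partial_i\pi(f)=0$, we have $g_{i\beta}\in I_{j-1+c-\delta_\beta}$. Set
$$h_{i\beta}=\iota(a_\beta x_i)-\iota(a_\beta)X_i\in I_{\delta_\beta+1}.$$
Applying the above linear map to $E(f)$, we obtain
$$f+\sum_{i,\beta}h_{i\beta}\,g_{i\beta}\in J.$$
If $\delta_\beta\le c$, then $h_{i\beta}\in J$. Otherwise $g_{i\beta}\in I_{j-1}$, which is contained in $J$ by induction. Thus $f\in J$.
\end{proof}

\begin{corollary}\label{idem}
A two-sided ideal $\mathfrak a$ of $A$ such that $\mathfrak a^2=\mathfrak a$ is generated by $\mathfrak a\cap A_{c+1}$. Chains of such ideals have length at most $\dim A_{c+1}$.
\end{corollary}

\begin{proof}
We may assume $\mathfrak a\ne A$. The Leibniz rule gives $\partial_i(\mathfrak a^2)\subset\mathfrak a\otimes A+A\otimes\mathfrak a$. So the $\partial_i$ descend to $A/\mathfrak a$, where \eqref{taylor} and \eqref{order} still hold. Apply Theorem \ref{fp} to $A/\mathfrak a$.
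\end{proof}

\begin{corollary}\label{rank}
If $A$ is residually finite dimensional, then it has a faithful rank function.
\end{corollary}

\begin{proof}
For a finite dimensional left module $M$, consider all the idempotent matrices whose entries annihilate $M$. Let $\mathfrak a_M$ be the ideal generated by these entries. It is idempotent, it annihilates $M$, and $\mathfrak a_{M\oplus M'}\subset\mathfrak a_M\cap\mathfrak a_{M'}$. By Corollary \ref{idem} we can choose $M$ with $\mathfrak a_M$ minimal. Then $\mathfrak a_M=\mathfrak a_{M\oplus M'}$ annihilates every $M'$, so $\mathfrak a_M=0$. Therefore $\rho(P)=\dim P\otimes_AM$ is faithful.
\end{proof}

\section{Projective modules}

Let $L$ be a free module with a finite basis $(e_\alpha)$. Given integers $t_\alpha$, we filter $L$ by $L_j=\bigoplus_\alpha e_\alpha A_{j-t_\alpha}$. It is known that the submodules of $L$ are projective (\cite{CQ}). The point of the next proposition is that its estimate depends neither on $L$ nor on the submodule.

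\begin{proposition}\label{split}
Let $P$ be a submodule of $L$, and set $P_j=P\cap L_j$. The multiplication $\mu:P\otimes A\to P$ has an $A$-linear section $s$ such that
$$s(P_j)\subset(P\otimes A)_{j+c}\quad\text{for all }j.$$
\end{proposition}

\begin{proof}
Choose an increasing sequence of complements of $P_j$ in $L_j$. It defines a $k$-linear retraction $r:L\to P$ with $r(L_j)\subset P_j$. Set
$$r_i(v)=r(vx_i)-r(v)x_i.$$
The map $r_i$ vanishes on $P$ and sends $L_j$ into $P_{j+1}$. Define a $k$-linear map $s:L\to P\otimes A$ by
$$s(e_\alpha a)=r(e_\alpha)\otimes a+\sum_i r_i\big(e_\alpha\partial_i(a)'\big)\otimes\partial_i(a)''.$$
By \eqref{order}, $s(L_j)\subset(P\otimes A)_{j+c}$. Applying $a\otimes b\mapsto r(e_\alpha a)b$ to \eqref{taylor}, we get
$$\mu s(e_\alpha a)=r(e_\alpha)a+\big(r(e_\alpha a)-r(e_\alpha)a\big)=r(e_\alpha a).$$
Hence $\mu s$ is the identity on $P$. Finally, for $v\in L$ and $b\in A$, the Leibniz rule gives
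$$s(vb)=s(v)b+\sum_i r_i\big(v\,\partial_i(b)'\big)\otimes\partial_i(b)''.$$
The last sum vanishes if $v\in P$. So the restriction of $s$ to $P$ is $A$-linear.
\end{proof}

In particular, the kernel of an $A$-linear map with values in $A^m$ is a direct summand, because its image is projective.

\begin{definition}
Let $P$ be a non zero finitely generated projective module. A \emph{norm} on $P$ is a function
$$\nu(x)=\max_\alpha\big(\deg\varphi_\alpha(x)+t_\alpha\big),$$
where the $t_\alpha$ are integers and the $\varphi_\alpha:P\to A$ are finitely many $A$-linear forms with zero common kernel. It defines a filtration $P_j=\{x\mid\nu(x)\le j\}$. The \emph{height} $h(\nu)$ is the least integer $j$ such that $P_j$ generates $P$.
\end{definition}

The $\varphi_\alpha$ embed $P$ in a filtered free module as above. Let $(u_\beta)$ be an adapted $k$-basis of $P$, and write $s(x)=\sum u_\beta\otimes\varepsilon_\beta(x)$. The $\varepsilon_\beta:P\to A$ are $A$-linear, and
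\begin{equation}\label{dual}
x=\sum_\beta u_\beta\,\varepsilon_\beta(x),\qquad\deg\varepsilon_\beta(x)\le\nu(x)-\delta_\beta+c.
\end{equation}
Since $P$ is finitely generated, only finitely many $\varepsilon_\beta$ are non zero.

\begin{lemma}\label{top}
For every norm $\nu$ on $P$, there is a non zero $A$-linear form $\psi_\nu:P\to A$ such that
$$\deg\psi_\nu(x)\le\nu(x)-h(\nu)+c\quad\text{for all }x\in P.$$
\end{lemma}

\begin{proof}
If all the $\varepsilon_\beta$ with $\delta_\beta\ge h(\nu)$ were zero, then $P_{h(\nu)-1}$ would generate $P$, by \eqref{dual}. So one of them is non zero, and we take it for $\psi_\nu$.
\end{proof}

\begin{theorem}\label{ideals}
Let $P$ be a non zero finitely generated projective module over a smooth algebra $A$.
\begin{enumerate}
\item $P$ has a non zero direct summand isomorphic to a right ideal $UA$, where $U$ is a subspace of $A_c$. If $P$ is indecomposable, then $P\simeq UA$.
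\item If $A$ has a faithful rank function, then $P$ is a finite direct sum of such ideals.
\end{enumerate}
In particular, a smooth algebra over a finite field has only finitely many indecomposable finitely generated projective modules, up to isomorphism.
\end{theorem}

\begin{proof}
Choose a norm $\nu$ on $P$. The right ideal $\psi_\nu(P)$ is non zero and is generated by $U=\psi_\nu(P_{h(\nu)})\subset A_c$. It is projective, so $P\simeq UA\oplus\ker\psi_\nu$. This proves (1), and (2) follows by induction on the rank.
\end{proof}

\begin{example}
For a free algebra, $c=0$ and $UA=A$. We recover Cohn's theorem that the finitely generated projective modules are free. For an affine curve over a finite field, we recover the finiteness of the class number.
\end{example}

\section{\texorpdfstring{$K$}{K}-theory}

\begin{theorem}\label{K}
Let $A$ be a smooth algebra over a finite field. Assume that $A$ is residually finite dimensional, or more generally that it has a faithful rank function. Then $K_i(A)$ is finitely generated for all $i\ge0$.
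\end{theorem}

The proof occupies this section. We denote by $\mathcal S$ the category whose objects are the non zero finitely generated projective modules and whose morphisms are the surjections.

For $P$ in $\mathcal S$, let $Y(P)$ be the simplicial complex whose simplices are all the finite non empty sets of non zero $A$-linear forms on $P$. It is contractible. Let $Y'(P)$ be the subcomplex of the simplices whose forms have a non zero common kernel. For an integer $w$, let $Y_w(P)$ be the subcomplex of the simplices $\sigma$ such that the set
$$\{x\in P\mid\deg\varphi(x)\le w\text{ for all }\varphi\in\sigma\}$$
generates $P$. By Lemma \ref{top}, $Y_c(P)$ is not empty.

\begin{lemma}\label{contract}
If $w\ge2$, the inclusion $Y_w(P)\subset Y_{w+c}(P)$ induces zero in reduced homology.
\end{lemma}

\begin{proof}
Let $Z$ be a finite non empty subcomplex of $Y_w(P)$, with set of vertices $\Phi$. We show that $Z$ can be contracted in $Y_{w+c}(P)$.

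For each simplex $\sigma$ of $Z$, choose a finite generating set $G_\sigma$ of $P$ on which all the $\varphi\in\sigma$ have degree at most $w$. Fix a norm $\nu_0$ on $P$, and choose one form $\psi_\nu$ for each norm $\nu$. Take an integer $R\ge0$ such that, for all $\varphi\in\Phi$,
$$\deg\varphi\le\nu_0+R\ \text{ on }P,\qquad\deg\varphi\le R\ \text{ and }\ \nu_0\le R\ \text{ on }\bigcup_\sigma G_\sigma.$$
The first condition holds for large $R$ by \eqref{dual}.

Let $y\in|Z|$ have barycentric coordinates $(y_\varphi)_{\varphi\in\Phi}$, and let $z\in[-1,1]$. We set
$$t_\varphi(y)=R\Big(\frac{y_\varphi}{\max_{\chi\in\Phi}y_\chi}-1\Big),\qquad
\nu_{y,z}=\max\Big(\nu_0+\lfloor Rz\rfloor,\ \max_{\varphi\in\Phi}\big(\deg\varphi+\lfloor t_\varphi(y)\rfloor\big)\Big).$$
Each $\nu_{y,z}$ is a norm. Triangulate $|Z|\times[-1,1]$ by subdividing its product cell structure, so finely that $Rz$ and the $t_\varphi(y)$ vary by less than $1$ on each simplex. If $\nu$ and $\nu'$ are the norms at two vertices of a simplex, they differ by at most $1$, and so do their heights. Hence $\psi_{\nu'}$ has degree at most $c+2$ on the generating set $\{x\mid\nu(x)\le h(\nu)\}$. Sending each vertex $(y,z)$ to $\psi_{\nu_{y,z}}$ therefore defines a simplicial map
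$$f:|Z|\times[-1,1]\longrightarrow|Y_{c+2}(P)|\subset|Y_{w+c}(P)|.$$

We have $\nu_{y,1}=\nu_0+R$ for all $y$, so $f(-,1)$ is constant.

Now let $y\in|\sigma|$ and $\nu=\nu_{y,-1}$. Since $t_\varphi(y)\le0$ for all $\varphi$, and $t_\varphi(y)=-R$ for $\varphi\notin\sigma$, we have $\nu\le w$ on $G_\sigma$. Moreover $t_\varphi(y)=0$ for some $\varphi$. This non zero form vanishes on all the elements of negative norm, so $h(\nu)\ge0$. Thus $\psi_\nu$ has degree at most $w+c$ on $G_\sigma$. It follows that $|\sigma|$ and $f(|\sigma|\times\{-1\})$ lie in a common simplex of $Y_{w+c}(P)$. The straight line homotopy joins the inclusion of $|Z|$ to $f(-,-1)$.
\end{proof}

We write $C_*$ for ordered simplicial chains with integer coefficients, and $\widetilde C_*$ for the augmented complex. The group $\Aut(P)$ acts freely on the ordered simplices that are not in $Y'(P)$. So $C_*(Y(P),Y'(P))$ is a complex of free $\Z[\Aut(P)]$-modules. Let $M_*(P)$ be its complex of coinvariants.

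\begin{lemma}\label{finite}
Assume that $k$ is finite. For every $m$, the group $\bigoplus_PH_m(M_*(P))$ is finitely generated, where $P$ runs over the isomorphism classes of $\mathcal S$.
\end{lemma}

\begin{proof}
By pulling back forms, $Y$ and $Y_w$ become contravariant functors on $\mathcal S$. Call \emph{$m$-model} a finitely generated submodule $N\subset A^{m+1}$ on which none of the $m+1$ coordinates vanishes. These coordinates form an ordered simplex $\tau_N$ of $Y(N)$. An ordered $m$-simplex of $Y(P)$ is the same thing as a surjection from $P$ onto an $m$-model. Thus $C_m(Y(-))$ is the free functor on the $\tau_N$, and the method of acyclic models applies.

Set $w_m=2+(m+1)c$. We construct a natural chain map $b$ from $C_*(Y(-))$ to itself, preserving the augmentation, with values in $C_m(Y_{w_m}(-))$ in degree $m$. If $m=0$, let $b(\tau_N)$ be a vertex of $Y_c(N)$. If $m>0$, the image under $b$ of the boundary of $\tau_N$ is a reduced cycle of $Y_{w_{m-1}}(N)$. By Lemma \ref{contract} it bounds a chain of $Y_{w_m}(N)$, which we take for $b(\tau_N)$. As every $Y(N)$ is contractible, the same induction gives a natural homotopy between $b$ and the identity.

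The complex $Y'(P)$ is the union of the images of the $Y(N)$ under the non injective surjections $P\to N$. By naturality, $b$ and the homotopy preserve $C_*(Y'(P))$ and commute with $\Aut(P)$. So $b$ acts on $\bigoplus_PM_*(P)$ and induces the identity in homology.

The group $\bigoplus_PM_m(P)$ is free on the set of $m$-models. The image of $b$ lies in the span of the models that are generated by a subspace of $(A_{w_m})^{m+1}$. There are finitely many of them, because $k$ is finite. The lemma follows.
\end{proof}

Let $Q$ be Quillen's category of the finitely generated projective modules, so that $K_i(A)=\pi_{i+1}BQ$ (\cite{Q1}). A morphism $P'\to P$ in $Q$ consists of a \emph{layer} of $P$, that is, a pair $P_1\subset P_2$ of direct summands, and of an isomorphism $P'\simeq P_2/P_1$. Let $\rho$ be a faithful rank function and let $Q_q$ be the full subcategory of the modules of rank at most $q$. The next lemma adapts an argument of \cite{Q2}.

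\begin{lemma}\label{filtration}
For $q\ge1$, one has $H_{m+1}(BQ_q,BQ_{q-1})\simeq\bigoplus_{\rho(P)=q}H_m(M_*(P))$.
\end{lemma}

\begin{proof}
We replace $Q$ by a skeleton. A morphism of $Q$ is an automorphism or strictly increases the rank. So a simplex of the nerve of $Q_q$ that is not in $Q_{q-1}$ consists of a possibly empty string in the category $Q_{q-1}/P$, followed by a string of automorphisms of $P$, for some $P$ of rank $q$. The relative chain complex is then a sum of shifted bar complexes, and
$$H_{m+1}(BQ_q,BQ_{q-1})\simeq\bigoplus_{\rho(P)=q}H_m\big(\Aut(P),\widetilde C_*(\Lambda)\big).$$
Here $\Lambda$ is the poset of the layers other than $(0,P)$, which is equivalent to $Q_{q-1}/P$. A layer gets smaller when $P_1$ increases and $P_2$ decreases.

Let $\mathcal T$ be the poset of the non zero proper direct summands of $P$. The nerve of $\Lambda$ is the union of those of $\Lambda_1=\{P_1\ne0\}$ and $\Lambda_2=\{P_2\neq P\}$. These two posets are contractible, because of the inequalities
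$$(P_1,P_2)\le(P_1,P)\ge(P,P),\qquad(P_1,P_2)\le(0,P_2)\ge(0,0).$$
Their intersection is the poset of the intervals of $\mathcal T$, whose nerve subdivides that of $\mathcal T$. Hence $\widetilde C_*(\Lambda)$ is equivariantly quasi-isomorphic to $\widetilde C_{*-1}(\mathcal T)$.

Taking the common kernel defines an equivariant order reversing map from the poset of simplices of $Y'(P)$ to $\mathcal T$. The simplices whose common kernel contains a given $P_1\in\mathcal T$ form the contractible complex $Y(P/P_1)$. By Quillen's Theorem A (\cite{Q1}), this map is a homotopy equivalence. As $Y(P)$ is contractible, $\widetilde C_{*-1}(\mathcal T)$ is equivariantly quasi-isomorphic to $C_*(Y(P),Y'(P))$. The latter complex is free, so its coinvariants compute the group homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{K}]
By Corollary \ref{rank}, a faithful rank function exists in both cases. The space $BQ_0$ is a point and $BQ$ is the union of the $BQ_q$. By Lemmas \ref{finite} and \ref{filtration}, the group $\bigoplus_qH_m(BQ_q,BQ_{q-1})$ is finitely generated for each $m$. So is $H_m(BQ)$. The direct sum makes $BQ$ a connected $H$-space. By Serre's theorem, a connected $H$-space with finitely generated homology groups has finitely generated homotopy groups (see \cite{Q2}).
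\end{proof}

\section{Characteristic classes}

{\it In the rest of the article, $k$ has characteristic zero.}

\medskip
Let $\Omega=T_A(\Omega^1)$ be the universal differential graded algebra of $A$. The Karoubi--de Rham complex (\cite{Ka}) is $DR(A)=\Omega/[\Omega,\Omega]$. Let $\Omega^j_w$ be the span of the forms $a_0\,da_1\cdots da_j$ with $\sum\deg a_i\le w$. This space is finite dimensional. The filtration by $w$ is multiplicative and is preserved by $d$.

We shall allow matrices that depend on parameters. Let $k'$ be a field extension of $k$ and let $\Omega_{k'/k}$ be its commutative de Rham complex. Set $A'=A\otimes k'$ and $\Gamma=\Omega\otimes\Omega_{k'/k}$. Then $\Gamma$ is a differential graded algebra, $\Gamma^0=A'$, and $\Gamma/[\Gamma,\Gamma]=DR(A)\otimes\Omega_{k'/k}$. The \emph{Chern forms} of degree $p$ are the closed elements
$$\tr\big(e(de)^p\big)\quad(p\text{ even}),\qquad\tr\big((u^{-1}du)^p\big)\quad(p\text{ odd})$$
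of this quotient, where $e$ is an idempotent matrix and $u$ an invertible matrix over $A'$.

\begin{definition}
Let $i\in\{0,1\}$ and let $\lambda:\Omega^i_{k'/k}\to k$ be a $k$-linear map that vanishes on exact forms. Take a Chern form of degree $j+i$, and apply $1\otimes\lambda$ to its component in $DR^j(A)\otimes\Omega^i_{k'/k}$. The classes of $H^j(DR(A))$ obtained in this way, for all choices including that of $k'$, are called \emph{characteristic classes}.
\end{definition}

For $k'=k$, these are the Chern characters of $K_0(A)$ and $K_1(A)$, up to scalars. The case $i=1$ is the algebraic version of integrating the Chern character of a family along a loop of parameters.

\begin{theorem}\label{chern}
Every characteristic class in $H^j(DR(A))$ is represented by an element of $\Omega^j_{(j+2)(c+1)}$. In particular, the characteristic classes of a smooth algebra span a finite dimensional space in each degree.
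\end{theorem}

We recall two facts from Chern--Weil theory (\cite{Ka}). Let $P$ be a finitely generated projective $A'$-module. A connection is an operator $\nabla$ of degree one on $P\otimes_{A'}\Gamma$ which satisfies the Leibniz rule.

(a) The form $\tr\nabla^{2m}$ is closed, and its class does not depend on $\nabla$. If $P$ is the image of $e$ and $\nabla=e\circ d$, this form is $\tr(e(de)^{2m})$.

(b) For two connections, set $\nabla_z=(1-z)\nabla+z\nabla'$ and
$$\cs(\nabla,\nabla')=\int_0^1\tr\big((\nabla'-\nabla)\nabla_z^{2m}\big)\,dz.$$
Then $\cs(\nabla,\nabla')+\cs(\nabla',\nabla'')-\cs(\nabla,\nabla'')$ is exact. One sees this by applying (a) in degree $2m+2$ to the affine family of connections over a triangle, and then Stokes' formula.

\begin{proof}[Proof of Theorem \ref{chern}]
We filter $\Gamma$ by $\Gamma_w=\Omega_w\otimes\Omega_{k'/k}$. Since $1\otimes\lambda$ commutes with the differentials, it is enough to show that a Chern form of degree $p$ is cohomologous to the image of an element of $\Gamma_{(p+1)(c+1)}$.

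The $k'$-algebra $A'$ satisfies \eqref{taylor} and \eqref{order} with the same $c$. Let $P$ be a non zero finitely generated projective $A'$-module with a norm, and take $u_\beta$, $\varepsilon_\beta$ as in \eqref{dual}. We filter $P\otimes_{A'}\Gamma$ by the images of the spaces $\sum_qP_q\otimes\Gamma_{w-q}$. An operator has \emph{order at most $w$} if it raises the filtration by at most $w$. The extension $\varepsilon_\beta:P\otimes_{A'}\Gamma\to\Gamma$ has order at most $c-\delta_\beta$. This has two consequences.
\begin{enumerate}
\item The connection $\nabla\xi=\sum_\beta u_\beta\otimes d(\varepsilon_\beta\xi)$ has order at most $c$.
\item If a $\Gamma$-linear operator $\phi$ has order at most $w$, then $\tr\phi$ is represented by the element $\sum_\beta\varepsilon_\beta(\phi u_\beta)$ of $\Gamma_{w+c}$.
\end{enumerate}

If $p$ is even, $\tr\nabla^p$ is thus represented in $\Gamma_{(p+1)c}$, and we conclude by (a).

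Let $p=2m+1$ and $u\in GL_l(A')$. On $P=(A')^l$, consider the norms
$$\nu_t(x)=\max(\deg x,\ \deg(ux)+t),\qquad t\in\Z,$$
where the degree of a vector is the largest degree of its entries. Choose $t_0<t_1$ such that $\nu_{t_0}(x)=\deg x$ and $\nu_{t_1}(x)=\deg(ux)+t_1$ for all $x$. The connections $\nabla^{(t_0)}=d$ and $\nabla^{(t_1)}=u^{-1}\circ d\circ u$ have order at most $0$ for $\nu_{t_0}$ and $\nu_{t_1}$ respectively. For $t_0<t<t_1$, choose by (1) a connection $\nabla^{(t)}$ of order at most $c$ for $\nu_t$.

Since $\nu_t\le\nu_{t+1}\le\nu_t+1$, both $\nabla^{(t)}$ and $\nabla^{(t+1)}$ have order at most $c+1$ for $\nu_t$. By (2), $\cs(\nabla^{(t)},\nabla^{(t+1)})$ is represented in $\Gamma_{p(c+1)+c}$. This space does not depend on $t$. By (b), it contains a representative of $\cs(\nabla^{(t_0)},\nabla^{(t_1)})$ modulo exact forms. Finally, with $\theta=u^{-1}du$, we have $(d+z\theta)^2=(z^2-z)\theta^2$. Hence
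$$\cs(\nabla^{(t_0)},\nabla^{(t_1)})=\Big(\int_0^1(z^2-z)^m\,dz\Big)\tr\theta^p,$$
and the integral is not zero.
\end{proof}

Combined with the Chern character, Theorem \ref{ideals} gives an analogue of the finite generation of the N\'eron--Severi group.

\begin{proposition}\label{NS}
If $A$ has a faithful rank function, the image of the Chern character $K_0(A)\to H^{2m}(DR(A))$ is a finitely generated abelian group.
\end{proposition}

\begin{proof}
By Theorem \ref{ideals}, $K_0(A)$ is generated by the ideals $P=UA$ with $U\subset A_c$. Apply \eqref{dual} to $P$ with the norm $\deg$. If $\delta_\beta>2c$, the form $\varepsilon_\beta$ vanishes on $U$, hence on $P$. So $P$ is the image of the idempotent matrix $(\varepsilon_\beta(u_\gamma))_{\delta_\beta,\delta_\gamma\le2c}$, whose entries lie in $A_{3c}$. After adding zeros, its size is $\dim A_{2c}$.

The idempotent matrices of this size with entries in $A_{3c}$ form an affine scheme of finite type. The Chern character is a morphism from this scheme to a finite dimensional vector space. We may extend the scalars to an algebraic closure. A tangent vector at $e$ is an idempotent $e+\eta\dot e$ with $\eta^2=0$, and it is conjugate to $e$ by $1+\eta[\dot e,e]$. By (a), which holds over the dual numbers, the morphism has zero differential. It is therefore locally constant and takes finitely many values.
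\end{proof}

\section{Double Lie algebroids and representation spaces}

Let $\LL$ be a double Lie algebroid over $A$ which is finitely generated and projective as a bimodule. It is shown in \cite{Ch} that $T_A(\LL^*)$ is a differential graded algebra, with a differential $d_\LL$. Its quotient by the graded commutators is the complex $DR(\LL)$. If $\LL$ is the bimodule of double derivations, this is $DR(A)$. If $A$ is a double Poisson algebra and $\LL=\Omega^1$, this complex computes the double Poisson cohomology. Moreover, $\LL$ induces a Lie algebroid $\LL_N$ on the space $Rep_N(A)$ of $N$-dimensional representations, and the trace is a morphism from $DR(\LL)$ to the complex of $\LL_N$ (\cite{VdB2}, \cite{Ch}).

The identity of $A$ extends uniquely to a morphism of differential graded algebras $\Omega\to T_A(\LL^*)$. We call \emph{characteristic classes of $\LL$} the images of those of $A$. They include the classes of $\tr(e(d_\LL e)^{2m})$ and of $\tr((u^{-1}d_\LL u)^{2m+1})$. Theorem \ref{chern} and Proposition \ref{NS} have the following immediate consequence.

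\begin{corollary}
The characteristic classes of $\LL$ span a subspace of $H^j(DR(\LL))$ of dimension at most $\dim\Omega^j_{(j+2)(c+1)}$. The same bound holds for their traces in $H^j(\LL_N)$, for all $\LL$ and all $N$. If $A$ is residually finite dimensional, the classes of the idempotent matrices over $A$ generate a finitely generated abelian group in each degree.
\end{corollary}

\begin{example}
An invertible matrix $u$ over $A$ defines an invertible function $x\mapsto\det x(u)$ on the smooth scheme $Rep_N(A)$. Its logarithmic differential is the trace of $\tr(u^{-1}du)$. If invertible functions are multiplicatively independent modulo the locally constant ones, their logarithmic differentials are linearly independent in de Rham cohomology, as one sees from the residues at infinity. So all these determinants generate a group of rank at most $\dim\Omega^1_{3(c+1)}$ modulo locally constant functions, whatever $N$ is.
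\end{example}

\end{document}
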